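# Dense Configurations in Structured Triple Systems: A Power Saving in the Brown–Erdős–Sós Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse hypergraphs underlie several constructions of long optimal locally repairable codes. A central question about them asks how many triples on $n$ vertices force $e$ triples on at most $e+3$ vertices. Brown, Erdős and Sós conjectured that the answer is $o(n^2)$, and Erdős, Frankl and Rödl asked whether it is $n^{2-o(1)}$.

We show that for large $e$, structure in the triple system forces a power saving. Suppose that the rows of a partial Latin square of order $n$ extend to elements of a permutation group with no alternating section of degree at least $n^{1-c}$. Then any $n^{2-\gamma}$ cells contain $e$ cells on at most $(1-\gamma)e$ vertices, for all $\gamma^{-2}\le e\le n^\gamma$, where $\gamma=\gamma(c)>0$. The condition on the group is also necessary for such a conclusion. It follows that the constructions giving $n^{2-o(1)}$ triples for $e\le 11$ cannot be extended to all $e$. We also construct exactly regular sparse hypergraphs with the probabilistic exponent, as asked for by Kong, Wang and Ge.

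*Keywords:* sparse hypergraphs, Brown–Erdős–Sós problem, permutation groups, locally repairable codes

## I. Introduction

How long an optimal locally repairable code (LRC) can be over a given field was asked in [1]. Xing and Yuan [2] tied this question to hypergraphs in which every few edges cover many vertices. Kong, Wang and Ge [3] extended the connection to $(r,\delta)$-locality. For few edges they use hypergraphs of algebraic origin, and for many edges they rely on probabilistic ones [4]. They point to the scarcity of explicit constructions and ask for regular ones. This paper studies how far structured constructions of sparse hypergraphs can go.

Let $f(n,v,e)$ be the largest number of triples on $n$ vertices such that no $e$ of them span at most $v$ vertices. Brown, Erdős and Sós [5] proved $f(n,e+2,e)=\Theta(n^2)$. Three statements about the next cases have guided later work:

- $f(n,e+3,e)=o(n^2)$, conjectured by Brown, Erdős and Sós;
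- $f(n,e+3,e)\ge n^{2-o(1)}$, proposed by Erdős, Frankl and Rödl [6];
- $f(n,e+4,e)=O(n^{2-\varepsilon})$ for some $\varepsilon=\varepsilon(e)>0$, conjectured by Gowers and Long [7].

Ruzsa and Szemerédi [8] proved the first two for $e=3$. For general $e$, the bound $o(n^2)$ is known with $e+O(\log e/\log\log e)$ vertices [9], and a power saving is known with $e+\log_2e+O(1)$ vertices [10]. The first statement holds inside multiplication tables of groups. This is due to Solymosi [11] for $e=4$, and to Nenadov, Sudakov and Tyomkyn [12] and Long [13] in general. The second statement is known for $e\le11$ by [8], Ge and Shangguan [14], and Kong, Shangguan and Wang [15]. The last of these replaces the group operation by a triangular polynomial map.

Our main result is Theorem V.1. It applies to every linear tripartite triple system whose rows lie in a permutation group without a very large alternating section. In such a system, $n^{2-\gamma}$ triples force $e$ triples on *fewer than $e$* vertices, for every large $e$. So within this class, and for large $e$, the first and third statements are true and the second is false. The class contains all groups, all quasigroups with solvable left multiplication group, and the systems of [15]. Theorem V.3 shows that the condition on the group is necessary for this conclusion.

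The method also applies to rows that only approximately preserve a partition, and to Lipschitz rows on a grid. For triangular maps we show that the obstruction is already present at $e=18$. In the other direction, Theorem V.2 shows that exact regularity is no obstruction to sparsity.

We do not settle any of the three statements for arbitrary triple systems, and we do not improve the known lengths of optimal LRCs. The main theorem uses the classification of finite simple groups, and its constant $\gamma$ is very small.

Section II contains definitions and quoted results. Section III gives a criterion for dense configurations, and Section IV verifies it for permutation groups. Section V proves the main theorem and its converse. Section VI contains applications, and Section VII concludes.

## II. Preliminaries

We use the following notation.

1. $[n]=\{1,\dots,n\}$, and $\Omega^{(s)}$ is the set of $s$-tuples of distinct elements of $\Omega$. The *density* of $D\subseteq\Omega$ is $|D|/|\Omega|$.
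2. A *triple system of order $n$* is a set $H\subseteq X\times Y\times Z$ in which two triples agree in at most one coordinate. Here $X,Y,Z$ are disjoint sets of size at most $n$. The triples are called *edges*.
3. Each $y\in Y$ defines an injection $\pi_y:D_y\to Z$ with $D_y\subseteq X$, by $\pi_y(x)=z$ if and only if $(x,y,z)\in H$. We call $y$, or $\pi_y$, a *row*. Rows act on tuples entrywise.
4. A *section* of a group is a quotient of a subgroup, and $A_m$ is the alternating group. A simple section of a group is a section of some factor of any given normal series.
5. If numbers in $[0,1]$ have average at least $\rho$, then at least a $\rho/2$ fraction of them are at least $\rho/2$. We use this without comment.

**Definition II.1.** Let $G\le\mathrm{Sym}(\Omega)$ with $|\Omega|\le n$. A triple system of order $n$ is *carried by $G$* if $X$ and $Z$ are copies of $\Omega$ and every row is a restriction of an element of $G$.

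**Definition II.2.** A triple system of order $n$ is *$\gamma$-crowded* if, for every integer $e$ with $\gamma^{-2}\le e\le n^\gamma$, it has $e$ edges spanning at most $(1-\gamma)e$ vertices.

Decreasing $\gamma$ weakens this property. The next lemma is a version of the Erdős–Rado sunflower lemma.

**Lemma II.3.** *Among more than $(L^2t)^L$ distinct words of length $L$, there are $t$ words and a nonempty set $J$ of positions with the following property. The words agree outside $J$, and the sets of letters that they use on $J$ are pairwise disjoint.*

*Proof.* Suppose that more than $(L^2t)^\ell$ words agree outside a set $J$ of $\ell$ positions. Initially $\ell=L$, and $\ell=0$ is impossible. Take a maximal subfamily whose letter sets on $J$ are disjoint. If it has at least $t$ words, we are done.

Otherwise it uses fewer than $Lt$ letters on $J$, and every word uses one of these on $J$. So more than $(L^2t)^{\ell-1}$ words have the same letter in the same position of $J$. Remove that position from $J$ and repeat. ∎

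We quote the O'Nan–Scott theorem [16, Ch. 4], combined with the bound on almost simple primitive groups from [17], [18].

**Theorem II.4.** *There is an absolute constant $C_0$ such that every primitive group $G$ on a set $\Omega$ of size $m$ satisfies one of the following.*

- *(a) $|G|\le m^{C_0}$.*
- *(b) $\Omega$ is a vector space and $G$ consists of affine maps.*
- *(c) $\Omega=\Delta^\ell$ with $\ell\ge2$, and $G\le\mathrm{Sym}(\Delta)\wr S_\ell$ in product action.*
- *(d) $G$ is of diagonal type. Its socle is $T^\ell$ with $T$ nonabelian simple and $\ell\ge2$, the set $\Omega$ consists of the cosets of the diagonal subgroup, and $G\le T^\ell.(\mathrm{Out}(T)\times S_\ell)$.*
- *(e) $G$ is almost simple with socle $A_d$. The set $\Omega$ consists of the $k$-subsets of $[d]$, or of the partitions of $[d]$ into $u\ge2$ parts of size $w\ge2$.*
- *(f) $G$ is almost simple with classical socle $T$ and natural module $W=\mathbb F_q^d$, and one of the following holds:*
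  - *(f1) $\Omega$ is a $T$-orbit of subspaces of $W$;*
  - *(f2) $T=\mathrm{PSL}_d(q)$, and $\Omega$ is a $T$-orbit of pairs $\{P,P'\}$ of subspaces with $\dim P+\dim P'=d$ and either $P\subset P'$ or $P\cap P'=0$;*
  - *(f3) $T=\mathrm{Sp}_d(q)$ with $q$ even, and $\Omega$ consists of the $q^{d/2}(q^{d/2}\pm1)/2$ quadratic forms of one type that polarize to the symplectic form.*

Odd-dimensional orthogonal groups in characteristic two are regarded as symplectic. We also use three published facts.

- **(F1)** Finite simple groups are 2-generated [19]. Hence $|\mathrm{Aut}(T)|\le|T|^2$.
- **(F2)** In case (f) we have $m\ge\sqrt q$. For $d>8$, every automorphism of $T$ is induced by a semilinear similarity, possibly composed with duality when $T$ is linear [20, Ch. 2 and Table 5.2.A].
- **(F3)** A primitive group of degree $m$ not containing $A_m$ has order less than $50m^{\sqrt m}$ [21].

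## III. A criterion for dense configurations

### A. Ladders

Fix $s\ge3$ and put $k=s-1$. A *ladder* is a sequence
$$(u_0,y_1,u_1,\dots,y_k,u_k)$$
with the following properties. The rows $y_1,\dots,y_k$ are distinct. The tuple $u_i$ lies in $X^{(s)}$ for even $i$ and in $Z^{(s)}$ for odd $i$. The row $y_i$ maps whichever of $u_{i-1},u_i$ lies in $X^{(s)}$ to the other.

A ladder contains $sk$ distinct edges of $H$. They form $s$ paths, called *strands*, with one strand for each entry of the tuples. All strands use the same $k<s$ rows. Consequently, a new ladder between two given ends should bring more edges than vertices.

### B. Dense configurations from ladders

**Theorem III.1.** *Let $s\ge3$, and let $H$ be a triple system of order $n$, with $n$ large in terms of $s$. Let $\mathcal U\subseteq X^{(s)}$ and $\mathcal W\subseteq Z^{(s)}$ be nonempty sets of size at most $n^{s-2}$. Suppose that*
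$$\#\{(u,y)\in\mathcal U\times Y:\ \pi_y(u)\text{ is defined and lies in }\mathcal W\}\ \ge\ n^{1-\frac1{2s}}\big(|\mathcal U|+|\mathcal W|\big).\tag{1}$$
*Then $H$ is $\gamma$-crowded for $\gamma=1/(8s^2)$.*

*Proof.* For each pair counted in (1), join $u$ to $\pi_y(u)$ and give this link the colour $y$. The result is a properly coloured bipartite multigraph. By (1), it has a nonempty subgraph of minimum degree at least $\Delta=n^{1-1/(2s)}$.

From a vertex of this subgraph in $\mathcal U$ there start at least
$$(\Delta-s)^{s-1}\ge2^{-s}n^{s-3/2}$$
walks of length $k$ with distinct colours. Each is a ladder. There are at most $n^{s-2}$ possible last vertices, so at least $2^{-s}\sqrt n$ ladders have the same $u_0$ and $u_k$.

Let $\gamma^{-2}\le e\le n^\gamma$. Regard a ladder as a word of length $L=s^2+s-1\le2s^2$ over $X\cup Y\cup Z$. Since $(L^2e)^L=O_s(n^{1/4})$, Lemma II.3 gives $e$ ladders and a set $J$ of positions. No position of $u_0$ or $u_k$ lies in $J$. At least one row position does, because $u_0$ and the rows determine the ladder.

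Each edge of a ladder occupies three positions. Call the edge *moving* if one of them lies in $J$. Every chosen ladder has the same number $b\le s^2$ of moving edges.

*The moving edges of the chosen ladders are all distinct.* Two coordinates of an edge determine the third, so a moving edge has at least two positions in $J$. Take moving edges from two different ladders. In one of the three coordinates, both have their position in $J$. Their entries in that coordinate differ by Lemma II.3.

*We have $b\ge|J|+1$.* Let $j_a$ be the number of tuple positions on strand $a$ that lie in $J$. If $j_a>0$, these are interior vertices of a path, so they meet at least $j_a+1$ of its edges. If $j_a=0$, the strand still has a moving edge, since $J$ contains a row position. At most $k$ positions of $J$ are row positions. Therefore
$$b\ge\sum_{a=1}^s(j_a+1)\ge|J|-k+s=|J|+1.$$

Now take $t=\lceil e/b\rceil$ of the ladders and any $e$ of their moving edges. The number of vertices spanned is at most
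$$L+t|J|\le L+\Big(\frac eb+1\Big)(b-1)\le e-\frac e{s^2}+3s^2\le(1-\gamma)e,$$
where the last step uses $e\ge64s^4$. ∎

Our first use of the criterion involves no group.

**Theorem III.2.** *For every $0<c\le1/2$ there is $\gamma>0$ such that the following holds for large $n$. Let $H$ be a triple system of order $n$ with $|H|\ge n^{2-\gamma}$, and let $n^c\le b\le n^{1-c}$. Suppose that $X$ and $Z$ are partitioned into parts of size at most $b$, and that $X$ has at most $n^{1+\gamma}/b$ parts. If every row maps each part of $X$ into at most $n^\gamma$ parts of $Z$, then $H$ is $\gamma$-crowded.*

*Proof.* Put $s=\lceil2/c\rceil+1$ and $\gamma=1/(8s^2)$. Let $\mathcal U$ and $\mathcal W$ consist of the tuples lying inside a single part. Each has size at most $nb^{s-1}\le n^{s-2}$.

Classify the edges by their row and their two parts. There are at most $n^{2+2\gamma}/b$ nonempty classes. So at least half of the edges lie in classes of size at least $bn^{-3\gamma}/2$, and this size tends to infinity.

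Every ordered $s$-tuple of distinct edges from one class gives a pair counted in (1). The left side of (1) is therefore at least
$$\tfrac12n^{2-\gamma}\big(bn^{-3\gamma}/4\big)^{s-1}\ge4^{-s}n^{1-3s\gamma}\cdot2nb^{s-1}.$$
Since $3s\gamma<1/(2s)$, Theorem III.1 applies. ∎

**Remark III.3.** Counting walks with common ends is the usual Moore-bound argument. Auxiliary graphs on tuples appear in work on repeated patterns in proper colourings [22], [23]. Sunflowers were applied to the Brown–Erdős–Sós problem in [10].

## IV. Tuples with small orbits

To apply Theorem III.1 to a group, we need a small orbit of tuples that has many members inside the domains $D_y$. Since these domains are arbitrary, we look for tuples that work for every large set.

**Definition IV.1.** Let $G$ act on $\Omega$. An *$(s,M)$-sampler* is a nonnegative weight $\nu$ on $\Omega^{(s)}$, of total weight at most $1$, supported on tuples whose $G$-orbits have size at most $M$. For $D\subseteq\Omega$, write $\nu(D)$ for the total weight of $D^{(s)}$.

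### A. Two constructions

In this subsection $G$ is transitive and $|\Omega|=m$.

**Lemma IV.2.** *Let $B\subseteq\Omega$ have size $b$ and at most $K$ images under $G$. For every $s$ there is an $(s,Kb^s)$-sampler such that $\nu(D)\ge(\rho/4)^{s+1}$ whenever $D$ has density at least $\rho\ge4s/b$.*

*Proof.* Choose a uniform image $B'$ of $B$, and then $s$ independent uniform points of $B'$. Discard the outcomes with a repeated point. The support is $G$-invariant and has size at most $Kb^s$.

By transitivity, $|B'\cap D|/b$ has mean at least $\rho$. So it is at least $\rho/2$ with probability at least $\rho/2$. In that case the points are distinct and lie in $D$ with probability at least $(\rho/2-s/b)^s\ge(\rho/4)^s$. ∎

The second construction uses the cubes of Szemerédi's cube lemma.

**Lemma IV.3.** *Let a group $\widetilde G$ act by affine maps on a finite abelian group $V$ and preserve a subset $U$ of density $\theta>0$. Suppose that $\widetilde G$ maps onto $G$ and that $\phi:U\to\Omega$ is equivariant. Then there is a $(32,|V|^6)$-sampler such that*
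$$\nu(D)\ge(\rho\theta)^{32}-512/m$$
*whenever $D$ has density at least $\rho$.*

*Proof.* Choose $x,v_1,\dots,v_5\in V$ independently and uniformly. Form the 32 points $x+\sum\epsilon_iv_i$ with $\epsilon\in\{0,1\}^5$. If they all lie in $U$ and have distinct images under $\phi$, output the tuple of images. Affine maps preserve such cubes, so the support is $G$-invariant. Its size is at most $|V|^6$.

The fibres of $\phi$ have equal size, so $\phi^{-1}(D)$ has density at least $\rho\theta$ in $V$. By five applications of the Cauchy–Schwarz inequality, it contains the whole cube with probability at least $(\rho\theta)^{32}$.

Any two of the 32 points are independent and uniform. They therefore lie in the same fibre with probability at most $1/m$. There are fewer than 512 pairs. ∎

### B. Primitive groups

**Lemma IV.4.** *There are absolute constants $s_0$ and $\tau_0>0$ with the following property. Every primitive group of sufficiently large degree $m$ that does not contain $A_m$ has an $(s,m^{0.9s})$-sampler, for some $32\le s\le s_0$, such that*
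$$\nu(D)\ge m^{-1/(4s)}\quad\text{for every $D$ of density at least }m^{-\tau_0}.$$

*Proof.* Let $C$ be a sufficiently large absolute integer. Put $s_0=40C$ and $\tau_0=1/(8s_0^2)\le10^{-4}$. It suffices to find one of the following.

- **(A)** A set $B$ with $m^{1/8}\le|B|\le m^{7/8}$ and at most $m^C$ images.
- **(B)** The data of Lemma IV.3 with $|V|\le m^2$ and $\theta\ge m^{-10^{-4}}$.

Given (A), apply Lemma IV.2 with $s=s_0$, noting that $C+7s_0/8=0.9s_0$. Given (B), apply Lemma IV.3, noting that $m^{-0.0064}-512/m\ge m^{-1/128}$ for large $m$.

Call $\Omega=B_0\supseteq B_1\supseteq\dots\supseteq B_h$ a *slow chain* if $|B_h|=1$, every ratio $|B_{i-1}|/|B_i|$ is at most $m^{3/4}$, and every $B_i$ has at most $m^C$ images. The first member of size at most $m^{7/8}$ satisfies (A). We now go through Theorem II.4.

*Case (a).* More generally, if $|G|\le m^C$, then any set of size $\lceil\sqrt m\rceil$ satisfies (A).

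*Case (b).* Take $U=V=\Omega$ in (B).

*Case (c).* Let $B_i$ be obtained by fixing the first $i$ coordinates. The ratios equal $|\Delta|\le\sqrt m$. Each $B_i$ has at most $2^\ell m\le m^2$ images. So this is a slow chain.

*Case (d).* Here $m=|T|^{\ell-1}$. If $\ell=2$, then $|G|\le2m^3$ by (F1).

If $\ell\ge3$, let $B_i$ be the orbit of a fixed point under the product of the last $\ell-1-i$ simple factors. The ratios equal $|T|\le\sqrt m$. Every image of $B_i$ is an orbit of a product of simple factors, so there are at most $2^\ell m\le m^2$ images.

*Case (e).* Since $m$ is large, so is $d$, and $G\le S_d$.

For subsets we may assume $2\le k\le d/2$. Let $B_i$ consist of the $k$-sets containing $[i]$. The ratios are at most $d\le m^{3/4}$, and $B_i$ has at most $\binom di\le m$ images.

For partitions,
$$m=\prod_{j=1}^u\binom{jw-1}{w-1}\ge2^{(w-1)(u-1)}\ge2^{d/4}.$$
Fix one partition, and let $B_i$ consist of those that induce the same partition of $[i]$. In a uniform member of $B_{i-1}$, the point $i$ joins any specified unfilled class with probability at least $1/d$. It starts a new class, if one is available, with probability at least $1/d$. So the ratios are at most $d\le m^{3/4}$. Each $B_i$ has at most $2^dm\le m^5$ images.

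*Case (f).* By (F1), $|G|\le q^{2d^2}$. If $d<10^6$, then $|G|\le m^C$ by (F2). Assume from now on that $d\ge10^6$, and put $\eta=10^{-5}$.

In (f3), the quadratic forms polarizing to the symplectic form make up an affine space of size $q^d$. The group $G$ acts on it by affine maps over $\mathbb F_2$, and $\Omega$ has density at least $1/4$ in it. This gives (B).

In (f2), let $k=\dim P\le d/2$. If $k>\eta d$, then $m\ge\frac12q^{k(d-k)}\ge q^{\eta d^2/4}$, so $|G|\le m^C$. Otherwise, the number of choices of $P$ lies between $q^{kd/2}$ and $q^{kd}$, and so does the number of choices of $P'$ given $P$. The pairs with a given $P$ thus form a set of size between $m^{1/4}$ and $m^{3/4}$. An image of this set is specified by one subspace of one pair. There are at most $2m$ images, which gives (A).

In (f1), let $k$ be the dimension of the subspaces. Passing to orthogonal complements, or to annihilators in the dual space, we may assume $k\le d/2$. Let $I$ be the full isometry group of $W$, which is $\mathrm{GL}(W)$ in the linear case. Let $S\le I$ be the quasisimple classical group. Then $|I:S|\le q^2$.

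We claim that every linearly independent $j$-tuple $v$ with $1\le j\le d/4$ satisfies
$$|v^S|\ge q^{j(d-j-4)}.\tag{2}$$
By Witt's lemma, $v^I$ consists of all independent tuples on which the forms take the same values as on $v$. Build such a tuple one vector at a time. The $i$th vector is subject to at most $i-1$ linear equations and one quadratic equation. This system has a solution, again by Witt's lemma.

Warning's second theorem [24, Ch. 6] says that a solvable system over $\mathbb F_q$ in $d$ variables, with degrees summing to $\sigma$, has at least $q^{d-\sigma}$ solutions. So there are at least $q^{d-i-1}$ solutions. In the unitary case we apply the theorem over $\mathbb F_{\sqrt q}$ and obtain at least $q^{d-i}$. Removing the span of the earlier vectors leaves at least $q^{d-i-2}$ choices. Multiplying over $i$ and dividing by $|I:S|$ proves (2).

Take $v$ inside a member of $\Omega$. Each member contains at most $q^{jk}$ tuples of length $j$, so
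$$m\ge q^{j(d-k-j-4)}\qquad\text{for }1\le j\le\min\{k,d/4\}.\tag{3}$$
If $k>\eta d$, take $j=\lceil\eta d\rceil$. Then $m\ge q^{\eta d^2/4}$, and $|G|\le m^C$.

If $k\le\eta d$, take $j=k$, which gives $m\ge q^{kd/2}$. Let $V=W^k$, let $U$ consist of the ordered bases of members of $\Omega$, and let $\phi$ send a basis to its span. Duality would change the dimension $k$, so by (F2) the group $G$ is induced by semilinear maps. These act additively on $V$. We have $|V|\le m^2$, and (2) gives
$$\theta\ge q^{-k(k+4)}\ge q^{-5\eta kd}\ge m^{-10\eta}.$$
This gives (B) and completes the list of cases. ∎

### C. Transitive groups

**Lemma IV.5.** *For every $0<c<1$ there are $s_1$ and $\tau>0$ with the following property. Let $G$ be transitive of sufficiently large degree $N$, with no section $A_m$ for $m\ge N^{1-c}$. Then $G$ has an $(s,N^{s-2})$-sampler, for some $3\le s\le s_1$, such that*
$$\nu(D)\ge N^{-1/(3s)}\quad\text{for every $D$ of density at least }N^{-\tau}.$$

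*Proof.* Put
$$\beta=\min\{c/2,\,1/100\},\qquad s_1=\max\{s_0,\lceil3/\beta\rceil\},\qquad\tau=1/(30s_1^2),$$
and write $\rho=N^{-\tau}$.

Suppose that $G$ has a block of imprimitivity of size between $N^\beta$ and $N^{1-\beta}$. Apply Lemma IV.2 to it with $s=\lceil3/\beta\rceil$. The orbit bound is $N^{1+(1-\beta)s}\le N^{s-2}$, and $(\rho/4)^{s+1}\ge N^{-1/(3s)}$.

Otherwise, a maximal chain of block systems has two consecutive members with *small* blocks of size less than $N^\beta$ and *large* blocks of size greater than $N^{1-\beta}$. The stabilizer of a large block acts primitively on the $m>N^{1-2\beta}$ small blocks inside it. The induced group does not contain $A_m$, by hypothesis. Lemma IV.4 gives it a sampler, and by transitivity we may use the same $s$ for all large blocks.

Choose a uniform large block. Draw $s$ of its small blocks using that sampler, and choose a uniform point in each. An image of the resulting tuple is specified by a large block, one of at most $m^{0.9s}$ tuples of small blocks, and a point in each. Since $s\ge32$, the orbit has size at most
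$$N^\beta\,m^{0.9s}\,N^{\beta s}\le N^{0.91s+0.01}\le N^{s-2}.$$

Let $D$ have density at least $\rho$. Call a small block *good* if $D$ has density at least $\rho/2$ in it. At least a $\rho/2$ fraction of the small blocks are good. So in at least a $\rho/4$ fraction of the large blocks, the good blocks have density at least $\rho/4\ge m^{-\tau_0}$. Hence
$$\nu(D)\ge\frac\rho4\cdot m^{-1/(4s)}\cdot\Big(\frac\rho2\Big)^s\ge N^{-1/(3s)}.\qquad∎$$

## V. Sparse hypergraphs carried by permutation groups

### A. The power saving

**Theorem V.1.** *For every $0<c<1$ there are $\gamma>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $H$ be a triple system of order $n$, carried by a group with no section $A_m$ for $m\ge n^{1-c}$. If $|H|\ge n^{2-\gamma}$, then for every integer $e$ with $\gamma^{-2}\le e\le n^\gamma$, some $e$ edges of $H$ span at most $(1-\gamma)e$ vertices.*

*Proof.* Take $s_1$ and $\tau$ from Lemma IV.5 with $c/2$ in place of $c$. Put $\gamma=\min\{c/2,\ \tau/3,\ 1/(8s_1^2)\}$.

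By averaging, the group has an orbit $\Omega'$, of size $N$, such that at least $n^{1-\gamma}N$ edges have their $X$-coordinate in $\Omega'$. Their $Z$-coordinates also lie in $\Omega'$. So there are at most $N^2$ of them, and $N\ge n^{1-\gamma}$. Keep only these edges. At least $\frac12n^{1-\gamma}$ rows have a domain of density at least $\frac12n^{-\gamma}\ge N^{-\tau}$ in $\Omega'$.

Let $G$ be the group induced on $\Omega'$. Since $N^{1-c/2}\ge n^{1-c}$, Lemma IV.5 gives a sampler $\nu$ for $G$. Replace $\nu$ by the average of its images under $G$. This preserves the conclusion of the lemma, which holds for all sets of the given density. Now $\nu$ is constant on each orbit of tuples, and
$$\sum_{y\in Y}\nu(D_y)\ge\tfrac12n^{1-\gamma-\frac1{3s}}\ge2n^{1-\frac1{2s}}.$$

The total weight of $\nu$ is at most $1$. Hence some orbit $\mathcal O$ in its support satisfies
$$\sum_{y\in Y}\big|\mathcal O\cap D_y^{(s)}\big|\ge2n^{1-\frac1{2s}}|\mathcal O|.$$
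We have $|\mathcal O|\le n^{s-2}$, and each row $y$ maps $\mathcal O\cap D_y^{(s)}$ into $\mathcal O$. Apply Theorem III.1 with $\mathcal U$ and $\mathcal W$ the two copies of $\mathcal O$. ∎

### B. Regular sparse hypergraphs and the converse

For the converse we need sparse hypergraphs without imposed structure. The deletion method of [5] would suffice. The following theorem reaches the same exponent with all degrees equal.

We use the Lovász local lemma for permutations [25], [26] in the following form. Consider independent uniform permutations of $[n]$ and a family of events, each of which prescribes some of their values. Two events are *neighbours* if they involve a common argument, or a common value, of the same permutation. Each event is its own neighbour. If the probabilities of the neighbours of every event sum to at most $1/4$, then with positive probability no event occurs.

**Theorem V.2.** *Let $R,\mu\ge2$ be integers and let $1<\alpha\le R$. There is $\kappa>0$ such that the following holds for large $n$ and every positive integer $t\le\kappa n^{\alpha-1}$. There is an $R$-uniform hypergraph on $n$ vertices, with all degrees equal to $Rt$, in which any $i$ edges span more than $iR-\alpha(i-1)$ vertices for $2\le i\le\mu$.*

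*Proof.* Take independent uniform permutations $\sigma_{u,j}$ of $[n]$, for $u\in[t]$ and $j\in[R]$. For $u\in[t]$ and $x\in[n]$, put
$$E_{u,x}=\{\sigma_{u,1}(x),\dots,\sigma_{u,R}(x)\}.$$
We avoid two kinds of events.

- Two specified entries of one $E_{u,x}$ both take a specified value.
- All $iR$ entries of $i$ specified sets $E_{u,x}$ take specified values, of which at most $iR-\alpha(i-1)$ are distinct. Here $2\le i\le\mu$.

Omit events of probability zero. Fix an argument of one permutation. For $\kappa\le1$, the events involving it have total probability at most
$$p=\frac Rn+\sum_{i=2}^\mu(tn)^{i-1}\,(iR)^{iR}\,\frac{n^{iR-\alpha(i-1)}}{(n-\mu)^{iR}}=\frac Rn+O_{R,\mu}(\kappa).$$

Next fix a value of one permutation. The family of events is invariant under simultaneous relabelling of all values, so the corresponding total does not depend on the chosen value. Each event involves equally many arguments and values of that permutation. By double counting, this total is also at most $p$.

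The neighbours of any event therefore have total probability at most $2\mu Rp$. This is at most $1/4$ for small $\kappa$ and large $n$, so all the events can be avoided. The sets $E_{u,x}$ then have size $R$ and satisfy the required sparsity. They are distinct because $\alpha\le R$. Each permutation uses each vertex once, so every degree is $Rt$. ∎

**Theorem V.3.** *Fix $0<c<1/2$ and $\mu\ge2$, and let $n$ be large. If a permutation group $G$ of degree at most $n$ has a section $A_m$ with $m\ge n^{1-c}$, then $G$ carries a triple system of order $n$ with $\Omega_\mu(m^2)$ edges in which any $i$ edges span at least $i+3$ vertices, for $2\le i\le\mu$.*

*Proof.* Choose a maximal chain of block systems in each orbit. Consecutive members give primitive groups, as in Lemma IV.5, and $G$ embeds in a product of iterated wreath products of these groups. So $A_m$ is a section of one of them, say $P$, of degree $m'\le n$. Since $m!/2>50n^{\sqrt n}$, fact (F3) shows that $P\supseteq A_{m'}$. Also $m'\ge m$.

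Apply Theorem V.2 on $m-2$ vertices with $R=3$ and $\alpha=2$. A random tripartition keeps $2/9$ of the edges on average. This gives a triple system $H_0$ of order $m-2$ with the required size and sparsity.

Identify its sets $X$ and $Z$ with subsets of the $m'$ blocks permuted by $P$. The domain of each row $y$ misses at least two blocks, so the row extends to an even permutation. This permutation is induced by some $g_y\in G$.

Choose a point $x_B$ in each block $B$, and replace each edge $(B,y,B')$ by $(x_B,y,g_y(x_B))$. The new system is carried by $G$. Any set of its edges spans at least as many vertices as the corresponding edges of $H_0$. ∎

**Remark V.4.** Consider a sequence of permutation groups of degrees $n\to\infty$. By Theorems V.1 and V.3, the following are equivalent.

- There is $\gamma>0$ such that, for large $n$, every system with at least $n^{2-\gamma}$ edges carried by the group is $\gamma$-crowded.
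- The alternating sections of the groups have degree at most $n^{1-\Omega(1)}$.

## VI. Applications

### A. Quasigroups

The multiplication table of a quasigroup is the triple system with edges $(x,y,y\cdot x)$. It is carried by the left multiplication group $G$, which is generated by the maps $x\mapsto y\cdot x$.

**Corollary VI.1.** *For every $0<c\le1/2$ there is $\gamma>0$ such that the following holds for large $n$. In a quasigroup of order $n$, every set of at least $n^{2-\gamma}$ cells is $\gamma$-crowded, provided that one of these conditions holds:*

1. *$G$ is solvable;*
2. *$|G|\le\exp(n^{1-c})$;*
3. *the quasigroup has a congruence whose classes have size $b\in[n^c,n^{1-c}]$.*

*Proof.* The first condition excludes every section $A_m$ with $m\ge5$. The second excludes $m\ge n^{1-c}$, because $m!/2>\exp(m)$ for large $m$. Under the third, $G\le S_b\wr S_{n/b}$, so a simple section $A_m$ has $m\le n^{1-c}$. Apply Theorem V.1 with $c/2$. ∎

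The second condition covers all groups. It also covers all quasigroups on a vector space whose left translations are affine.

For groups alone there is a shorter route to a power saving. One applies Erdős's theorem on complete tripartite 3-graphs [27] to the triples $(a,b,c)$ for which the cell with factors $ab$ and $b^{-1}c$ is present. That argument relies on associativity.

### B. Triangular and geometric constructions

A *triangular system* has $X,Y,Z$ equal to copies of $\mathbb F_p^d$, and its edges are given by
$$z_j=x_j+y_j+f_j(x_1,\dots,x_{j-1},y_1,\dots,y_{j-1}),\qquad j\in[d],$$
for arbitrary functions $f_j$. It is carried by a $p$-group, so Theorem V.1 applies.

The construction of [15] is a subset of such a system, with $f_j=x_{j-1}y_{j-1}^2$ for $j\ge2$ and $d\to\infty$. A direct argument gives a small threshold in this setting.

**Theorem VI.2.** *Let $e=18$ or $e\ge22$. Let $d\ge25$, and let $n=p^d$ be large in terms of $e$. Then any $n^{1.99}$ edges of a triangular system contain $e$ edges on at most $e+3$ vertices.*

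*Proof.* Choose an integer $\ell\in[d/20,d/11]$ and put $b=p^\ell$. Partition $\mathbb F_p^d$ into blocks of size $b$ according to the first $d-\ell$ coordinates. The blocks of $x$ and $y$ determine the block of $z$.

At least $\frac12n^{-0.01}(n/b)^2$ pairs of blocks contain at least $\frac12n^{-0.01}b^2\ge\frac12b^{9/5}$ of the given edges. By the Kővári–Sós–Turán bound $O(b^{5/3})$, each such pair contains a full $3\times3$ subarray. Choose one for each pair.

The nine symbols of a subarray lie in one block, so there are at most $nb^8$ possible arrays of symbols. Hence at least
$$\tfrac12n^{0.99}b^{-10}\ge\tfrac12n^{0.08}$$
chosen subarrays have the same symbols. These subarrays share no edges.

Write $e=9j+i$ with $0\le i\le8$. Take $j$ of these subarrays and $i$ cells from another. The extra cells can be placed in at most $i+1$ rows and columns in total, and in at most $i$ if $i=0$ or $i\ge4$.

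The $e$ edges thus span at most $e+10-3j$ vertices, and at most $e+9-3j$ when $i=0$ or $i\ge4$. The first bound suffices for $j\ge3$. The second covers $e=18$ and $22\le e\le26$. ∎

Geometric constructions need not be carried by any small group. Theorem III.2 handles those whose rows are Lipschitz.

**Corollary VI.3.** *There is $\gamma>0$ such that the following holds for large $n=N^D$. Let $H$ be a triple system of order $n$ in which $X$ and $Z$ are copies of $[N]^D$. Suppose that every row is $K$-Lipschitz in the maximum norm, where $K+2\le N^\gamma$. If $|H|\ge n^{2-\gamma}$, then $H$ is $\gamma$-crowded.*

*Proof.* Take $\gamma$ from Theorem III.2 with $c=1/4$. Cut $[N]^D$ into boxes of side $\ell=\lceil\sqrt N\rceil$, with shorter sides at the boundary, and put $b=\ell^D$. Since $N^\gamma\ge2$, we have $n^{1/2}\le b\le n^{3/4}$, and there are at most $2^Dn/b\le n^{1+\gamma}/b$ boxes. The image of a box under a row meets at most $(K+2)^D\le n^\gamma$ boxes. ∎

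### C. The hypergraphs used for codes

The codes of [3] use $R$-uniform hypergraphs, with $R=r+\delta-1$, in which any $i\le\mu$ edges span at least $iR-\lfloor(i-1)\delta/2\rfloor$ vertices. Construction D of [3], for generalized sector-disk codes, also requires the hypergraph to be regular. The existence of large regular examples was left open there.

**Corollary VI.4.** *Fix $R\ge\delta\ge2$ and $\mu\ge2$. For every large $n$ there is a regular hypergraph of this kind on $n$ vertices with $\Omega(n^\alpha)$ edges, where*
$$\alpha=\min_{2\le i\le\mu}\frac{\lfloor(i-1)\delta/2\rfloor+1}{i-1}>\frac\delta2.$$

*Proof.* We have $1<\alpha\le\lfloor\delta/2\rfloor+1\le R$. Apply Theorem V.2 with $t=\lfloor\kappa n^{\alpha-1}\rfloor$. Any $i$ edges then span more than $iR-\lfloor(i-1)\delta/2\rfloor-1$ vertices. ∎

This is the exponent obtained in [3] without regularity. We lose only its logarithmic factor.

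**Remark VI.5.** For $\delta=4$ the condition asks that $i$ edges span at least $(R-2)i+2$ vertices. Suppose that a family contains a linear $R$-partite subfamily whose projection to three parts satisfies the hypotheses of Theorem V.1. Then some $e=\lceil\gamma^{-2}\rceil$ of its edges span at most $(R-2-\gamma)e$ vertices, so the condition fails once $\mu\ge e$. Thus linear structured families satisfying it have fewer than $n^{2-\gamma}$ edges. In contrast, Theorem V.2 with $\alpha=2$ gives linear families with $\Omega(n^2)$ edges.

## VII. Conclusions

We have characterized the permutation groups that force configurations on at most $(1-\gamma)e$ vertices in every nearly quadratic triple system they carry. For these systems and large $e$, the Brown–Erdős–Sós and Gowers–Long conjectures hold with a power saving.

This restricts any proof of $f(n,e+3,e)\ge n^{2-o(1)}$ for all $e$. Fix $c>0$ and take $e$ large in terms of $c$. However the rows of a linear tripartite example are completed to permutations, the group they generate must have an alternating section of degree at least $n^{1-c}$. The rows also cannot approximately preserve partitions as in Theorem III.2.

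Ladders alone cannot decide the general problem. They produce more edges than vertices, and Theorem V.2 shows that quadratic systems can avoid such configurations. It would be interesting to know whether every triple system with $n^{2-o(1)}$ edges and no three edges on six vertices must have some weaker form of the structure used here. The exact threshold for triangular systems, which lies between 12 and 18, also remains to be found.

## References

[1] V. Guruswami, C. Xing and C. Yuan, How long can optimal locally repairable codes be?, arXiv:1807.01064.

[2] C. Xing and C. Yuan, Construction of optimal locally recoverable codes and connection with hypergraph, arXiv:1811.09142.

[3] X. Kong, X. Wang and G. Ge, New constructions of optimal locally repairable codes with super-linear length, arXiv:2012.15094.

[4] C. Shangguan and I. Tamo, Sparse hypergraphs with applications to coding theory, *SIAM J. Discrete Math.*, 2020.

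[5] W. G. Brown, P. Erdős and V. T. Sós, Some extremal problems on $r$-graphs, in *New Directions in the Theory of Graphs*, Academic Press, 1973.

[6] P. Erdős, P. Frankl and V. Rödl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, *Graphs Combin.*, 1986.

[7] W. T. Gowers and J. Long, The length of an $s$-increasing sequence of $r$-tuples, *Combin. Probab. Comput.*, 2021.

[8] I. Z. Ruzsa and E. Szemerédi, Triple systems with no six points carrying three triangles, *Colloq. Math. Soc. János Bolyai* 18, 1978.

[9] D. Conlon, L. Gishboliner, Y. Levanzov and A. Shapira, A new bound for the Brown–Erdős–Sós problem, *J. Combin. Theory Ser. B*, 2023.

[10] O. Janzer, A. Methuku, A. Milojević and B. Sudakov, Power saving for the Brown–Erdős–Sós problem, *Discrete Analysis*, 2025.

[11] J. Solymosi, The (7,4)-conjecture in finite groups, *Combin. Probab. Comput.*, 2015.

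[12] R. Nenadov, B. Sudakov and M. Tyomkyn, Proof of the Brown–Erdős–Sós conjecture in groups, *Math. Proc. Cambridge Philos. Soc.*, 2020.

[13] J. Long, A note on the Brown–Erdős–Sós conjecture in groups, *Combin. Probab. Comput.*, 2020.

[14] G. Ge and C. Shangguan, Sparse hypergraphs: new bounds and constructions, *J. Combin. Theory Ser. B*, 2021.

[15] X. Kong, C. Shangguan and X. Wang, A near-quadratic lower bound for the Brown–Erdős–Sós (9,6)-problem, arXiv:2611.05261.

[16] P. J. Cameron, *Permutation Groups*, Cambridge University Press, 1999.

[17] M. W. Liebeck, On minimal degrees and base sizes of primitive permutation groups, *Arch. Math.*, 1984.

[18] M. W. Liebeck and A. Shalev, Simple groups, permutation groups, and probability, *J. Amer. Math. Soc.*, 1999.

[19] M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, *J. Algebra*, 1984.

[20] P. Kleidman and M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge University Press, 1990.

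[21] A. Maróti, On the orders of primitive groups, *J. Algebra*, 2002.

[22] D. Conlon and M. Tyomkyn, Repeated patterns in proper colorings, *SIAM J. Discrete Math.*, 2021.

[23] O. Janzer, Rainbow Turán number of even cycles, repeated patterns and blow-ups of cycles, *Israel J. Math.*, 2023.

[24] R. Lidl and H. Niederreiter, *Finite Fields*, Cambridge University Press, 1997.

[25] L. Lu and L. Székely, Using Lovász local lemma in the space of random injections, *Electron. J. Combin.*, 2007.

[26] D. G. Harris and A. Srinivasan, A constructive Lovász local lemma for permutations, *Theory of Computing*, 2017.

[27] P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.*, 1964.
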